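\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Ku}{\mathrm{Ku}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\Stab}{\mathrm{Stab}^{\dagger}}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title{The real integral Hodge conjecture for cubic fourfolds}
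\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a smooth cubic fourfold $X$ defined over $\R$, every integral Hodge class is algebraic over $\C$, but a class fixed by complex conjugation need not come from a \emph{real} cycle. We prove that the only obstruction is topological: $X$ satisfies the real integral Hodge conjecture of Benoist and Wittenberg in codimension $2$, hence in every codimension.

We deduce that if $X(\R)$ is connected, then $\CH^2(X)=\CH^2(X_\C)^{\mathrm{Gal}(\C/\R)}$ and the third unramified cohomology group of $X$ consists of constants. If $X(\R)$ is disconnected, we compute both defects, and show that they are non-zero for a dense set of such cubics. We also determine the algebraic part of $H^2(X(\R),\Z/2)$. The cycles are obtained from real points of hyperk\"ahler moduli spaces of stable objects, whose existence is forced by the parity of an index.
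\end{abstract}
\maketitle

\tableofcontents

\section{Introduction I: motivation.}

\subsection{}\label{pb}
Throughout, $X\subset\P^5_\R$ is a smooth cubic hypersurface with hyperplane class $h$, and $G=\mathrm{Gal}(\C/\R)=\{1,\sigma\}$. The group $G$ acts by isometries on the unimodular lattice
$$H:=H^4(X(\C),\Z)$$
of rank $23$, and preserves the sublattice $\Hdg\subset H$ of Hodge classes. The cycle class map
\begin{equation}\label{complex}
\CH^2(X_\C)\longrightarrow \Hdg
\end{equation}
is an isomorphism of $G$-modules: it is injective by Bloch and Srinivas \cite[Th.~1]{BS}, and surjective by a theorem of Voisin \cite[Th.~18]{V1}.

Our problem is to decide \emph{which elements of $\Hdg^G$ are classes of cycles defined over $\R$}. Adding a cycle to its conjugate shows that twice such an element always is, so that
$$D(X):=\mathrm{coker}\big(\CH^2(X)\to \CH^2(X_\C)^G\big)$$
is a vector space over $\Z/2$. For very general $X$ one has $\Hdg=\Z h^2$ and $D(X)=0$. For special $X$, the theorem of Voisin provides a cycle which is rationally equivalent to its conjugate, and this does not suffice to produce a real one.

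\subsection{}\label{def}
There is a topological obstruction. The class of a real cycle lifts to the equivariant cohomology group
$$\hat H:=H^4_G(X(\C),\Z(2)),$$
where $\Z(k)$ is the group $\Z$ on which $\sigma$ acts by $(-1)^k$. Let $\omega$ denote the generator of $H^1(G,\Z(1))$, as well as its reduction modulo $2$ and its pull-backs. Then $H^*_G(X(\R),\Z/2)=H^*(X(\R),\Z/2)[\omega]$, and the restriction of $\hat\alpha\in\hat H$ to $X(\R)$ can be written, modulo $2$, as
\begin{equation}\label{components}
\alpha_0\omega^4+\alpha_1\omega^3+\alpha_2\omega^2+\alpha_3\omega+\alpha_4,\qquad \alpha_i\in H^i(X(\R),\Z/2).
\end{equation}
If $\hat\alpha$ is the class of a real cycle, then $\alpha_2$ is the Borel--Haefliger class of that cycle, and
\begin{equation}\label{KK}
\alpha_0=0,\qquad \alpha_1=0,\qquad \alpha_3=\Sq^1\alpha_2,\qquad \alpha_4=\alpha_2^2 .
\end{equation}
This is due to Kahn \cite{Ka} and Krasnov \cite{Kr}; see \cite[\S1.6]{BW1}.

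Let $\hat H_0\subset\hat H$ be the subgroup defined by \eqref{KK}, and let $\Hdg^4_G(X(\C),\Z(2))_0$ consist of the elements of $\hat H_0$ whose image in $H$ is a Hodge class. Following Benoist and Wittenberg \cite[\S2]{BW1}, one says that $X$ satisfies the \emph{real integral Hodge conjecture} in codimension $2$ if every element of this group is the class of a real cycle. The definition extends to all smooth projective real varieties and all codimensions. In that generality the property may fail.

\subsection{}
The problem lies at the meeting point of several lines of earlier work.
\smallskip

(i) Over $\C$, the rational Hodge conjecture for cubic fourfolds is due to Zucker \cite{Z}. Voisin's integral theorem was proved again by Mongardi and Ottem \cite{MO}, and by Bayer, Lahoz, Macr\`i, Nuer, Perry and Stellari \cite{BLMNPS}. The latter proof, extended by Perry \cite{P}, obtains cycles as Chern classes of stable objects, and we follow it in this respect. Charles and Pirutka \cite{CP} proved the analogous integral Tate conjecture. All these results concern cycles over an algebraically closed field.
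\smallskip

(ii) The real integral Hodge conjecture always holds for divisors and for zero-cycles \cite[\S2]{BW1}. For one-cycles, Benoist and Wittenberg proved it for several classes of varieties, including cubic hypersurfaces \cite[\S9]{BW2}. De Gaay Fortman \cite{dGF} studied it for abelian threefolds, and a recent preprint of Wu \cite{W} treats one-cycles on rationally connected varieties and on uniruled threefolds. For a cubic fourfold, this leaves exactly the middle dimension, where the Hodge condition is not vacuous. To our knowledge that case was open.
\smallskip

(iii) Colliot-Th\'el\`ene \cite{CT1,CT2} has studied Galois descent for $\CH^2$ together with the closely related unramified cohomology group $H^3_\nr(X,\Q/\Z(2))$, a stable birational invariant, with particular attention to Fano hypersurfaces. For cubic fourfolds see also \cite{ACP}.
\smallskip

(iv) Benoist and Lerbet \cite[Prop.~3.14]{BL} recently showed that if $X$ is a \emph{very general} cubic fourfold with disconnected real locus, then $H^3_\nr(X,\Z/2)$ does not separate the components of $X(\R)$.
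\smallskip

(v) It is a classical problem to find the subgroup $H^k_\alg\subset H^k(X(\R),\Z/2)$ of Borel--Haefliger classes. For real K3 surfaces, where the Lefschetz $(1,1)$ theorem is available, its variation in moduli was described by Mangolte \cite{Ma}.

\subsection{}
We solve the problem of \ref{pb} for every smooth real cubic fourfold. The groups occurring in (iii), (iv) and (v) can then be read off from the Hodge structure and the topology of complex conjugation.

\section{Introduction II: main results.}

\subsection{Real cycles of codimension two}

\begin{thm}\label{main}
For every smooth cubic fourfold $X$ over $\R$, the equivariant cycle class map
$$\cl:\CH^2(X)\longrightarrow \Hdg^4_G(X(\C),\Z(2))_0$$
is an isomorphism.
\end{thm}

Together with the results of \cite{BW1,BW2} recalled in (ii), this gives:

\begin{cor}
Smooth real cubic fourfolds satisfy the real integral Hodge conjecture in every codimension. \qed
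\end{cor}

Here is the plan of the proof. An invariant Hodge class determines a Mukai vector $v$ for the Kuznetsov component of $X_\C$, which we are free to modify by a lattice $A_2$ of classes of real objects. Unless $v$ is real for an obvious reason, the stable objects of class $v$ form a hyperk\"ahler manifold $M$ of dimension $2n=v^2+2$ with a real structure. There are then two difficulties: $M$ may have no real point, and a real point may correspond to a quaternionic object instead of a real one.

The freedom in the choice of $v$ deals with most of this. If $M(\R)=\emptyset$, the index theorem shows that certain binomial coefficients $\binom{m+n+1}{n}$ are even, and we choose $n$ $2$-adically so that one of them is odd. In all cases but one, we can also arrange that $v$ has odd pairing with $A_2$, which excludes quaternionic objects. In the last case, they are excluded by the relations \eqref{KK}.

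\subsection{Galois descent and unramified cohomology}\label{phi}
The real locus $X(\R)$ is either connected or diffeomorphic to $\R\P^4\sqcup S^4$ \cite{FK}. In the second case, every $\alpha\in H^G$ has a unique lift to $\hat H$ for which $\alpha_0$ vanishes on $\R\P^4$ (Lemma \ref{lift}). Using this lift, we define
$$\varphi:H^G\to(\Z/2)^2,\qquad \varphi(\alpha)=\Big(\alpha_0|_{S^4},\ \int_{S^4}\alpha \bmod 2\Big).$$

\begin{thm}\label{descent}
The map $\CH^2(X)\to\CH^2(X_\C)^G$ is injective.
\begin{enumerate}
\item If $X(\R)$ is connected, it is bijective.
\item If $X(\R)$ is disconnected, then $\varphi$ identifies its cokernel $D(X)$ with the subgroup $\varphi(\Hdg^G)$ of $(\Z/2)^2$. Every subgroup of $(\Z/2)^2$ occurs, for a dense set of cubics with disconnected real locus.
\end{enumerate}
\end{thm}

Density refers to the euclidean topology on the space of real cubic forms.

\begin{thm}\label{unram}
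One has $H^3_\nr(X,\Q/\Z(2))=H^3_\nr(X,\Z/2)$, and there is an exact sequence
$$0\to H^3(\R,\Z/2)\to H^3_\nr(X,\Z/2)\to D(X)\to 0 .$$
In particular, if $X(\R)$ is connected, every unramified class of degree $3$ is constant.
\end{thm}

For very general $X$ one has $D(X)=0$, and this contains the result quoted in (iv).

\subsection{Algebraic classes on the real locus}
Recall that $X$ is \emph{maximal} if the total mod $2$ Betti number of $X(\R)$ is $27$, that of $X(\C)$. We identify the real loci of nearby cubics by Ehresmann's theorem.

\begin{thm}\label{BH}
Assume that $X(\R)$ is connected. Then
$$H^2(X(\R),\Z/2)/H^2_\alg\ \cong\ H^G/\big(\Hdg^G+(1+\sigma)H\big).$$
This group is non-zero if $X$ is maximal. Conversely, let $A\subset H^2(X(\R),\Z/2)$ be a subgroup containing the class of a linear section of codimension $2$, and assume that $A$ is a proper subgroup if $X$ is maximal. Then there are real cubics arbitrarily close to $X$ for which $H^2_\alg=A$.
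\end{thm}

\section{The topology of complex conjugation.}

We shall use that $H^q(X(\C),\Z)$ vanishes for $q$ odd, and is $\Z(q/2)$ for $q=0,2,6,8$. Moreover $X$ contains a real line, because a smooth real cubic surface in $X$ has an odd number of complex lines.

\subsection{Lifting invariant classes}

\begin{lemma}\label{lift}
There is an exact sequence $\,0\to(\Z/2)\,\omega^4\to\hat H\to H^G\to0$.
\end{lemma}

\begin{proof}
Consider the spectral sequence $E_2^{p,q}=H^p(G,H^q(X(\C),\Z))\Rightarrow H^{p+q}_G(X(\C),\Z)$. Its odd rows vanish, and so do $E_2^{2,2}=H^2(G,\Z(1))$ and $E_2^{5,0}=H^5(G,\Z)$. Hence the kernel of $\hat H\to H^G$ is generated by $\omega^4$, which is non-zero at real points, and its image is the kernel of $d_3:E_3^{0,4}\to E_3^{3,2}$. Restriction to a real line is an isomorphism on $E_3^{3,2}$ and is zero on $E_3^{0,4}$. So this differential vanishes.
\end{proof}

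Thus the classes $\alpha_1,\dots,\alpha_4$ of \eqref{components} depend only on the image $\alpha\in H^G$ of $\hat\alpha$, while changing the lift adds $1$ to $\alpha_0$. The class $\alpha_4$ is the ordinary restriction of $\alpha$ modulo $2$. The group $\hat H_0$ maps isomorphically onto a subgroup of $H^G$, which we denote by $H_0$.

\subsection{Restriction to the real locus}
Let $w=\sum w_i$ be the total Stiefel--Whitney class of $X(\R)$, and write $w^{-1}=\sum\bar w_i$. The normal bundle of $X(\R)$ in $X(\C)$ is isomorphic to the tangent bundle, with $\sigma$ acting by $-1$. Its equivariant Euler class modulo $2$ is therefore $\sum w_i\omega^{4-i}$. If $\xi\in H^m_G(X(\C),\Z/2)$ restricts to $\sum\xi_i\omega^{m-i}$, the localization formula for involutions (see \cite[\S5.3]{AP}) reads
\begin{equation}\label{loc}
\sum_{i}\int_{X(\R)}\xi_i\,\bar w_{4-i}=
\begin{cases}0&\text{if } m<8,\\ \int_{X(\C)}\xi&\text{if } m=8.\end{cases}
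\end{equation}

\begin{lemma}\label{restr}
Let $\alpha\in H^G$.
\begin{enumerate}
\item One has $\alpha_1=0$, $\ \alpha_3=\Sq^1\alpha_2$, and $\int_{X(\R)}(\alpha_4+\alpha_2^2)=0$.
\item The following are equivalent:
\begin{enumerate}
\item $\alpha\in(1+\sigma)H$;
\item $\alpha$ has a lift to $\hat H$ for which $\alpha_0,\dots,\alpha_4$ all vanish;
\item $\alpha\cdot\beta$ is even for every $\beta\in H^G$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operation $\Sq^1$ kills the reduction of an integral class, and $\Sq^1\omega=\omega^2$. Apply it to \eqref{components}: the coefficients of $\omega^4$ and $\omega^2$ give the first two equalities. Then \eqref{loc} gives
$$\int_{X(\R)}\big(\alpha_4+w_1\Sq^1\alpha_2+(w_1^2+w_2)\alpha_2+\bar w_4\alpha_0\big)=0 .$$
By Wu's formulas, $w_1\Sq^1\alpha_2=\Sq^1\Sq^1\alpha_2=0$ and $(w_1^2+w_2)\alpha_2=\alpha_2^2$. Finally $\bar w_4=0$, because a closed $4$-manifold immerses in $\R^7$.

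(2) (a)$\Rightarrow$(b). The transfer of $\beta\in H$ to $\hat H$ lifts $\beta+\sigma\beta$ and is killed by $\omega$. But $\omega$ is not a zero divisor in $H^*_G(X(\R),\Z/2)$.

(b)$\Rightarrow$(c). Lift $\beta$ by Lemma \ref{lift}, and apply \eqref{loc} to $\hat\alpha\hat\beta$.

(c)$\Rightarrow$(a). Since $H$ is unimodular and $H^G$ is primitive, there is $\gamma\in H$ with $\gamma\cdot\beta=\frac12\alpha\cdot\beta$ for all $\beta\in H^G$. Then $\gamma+\sigma\gamma-\alpha$ lies in the non-degenerate lattice $H^G$ and is orthogonal to it, so it is zero.
\end{proof}

As a $G$-module, $H\cong\Z^t\oplus\Z(1)^s\oplus\Z[G]^u$ with $t+s+2u=23$. The Lefschetz fixed point formula gives $\chi(X(\R))=t-s$.

\begin{prop}\label{H0}
\begin{enumerate}
\item If $X(\R)$ is connected, then $H_0=H^G$, and $\alpha\mapsto\alpha_2$ induces an isomorphism $H^G/(1+\sigma)H\cong H^2(X(\R),\Z/2)$. The cubic is maximal if and only if $u=0$.
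\item If $X(\R)$ is disconnected, then $\varphi$ is surjective with kernel $H_0$, and $H^G$ has rank $13$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{restr}(1), the lift of $\alpha\in H^G$ with $\alpha_0=0$ satisfies \eqref{KK}. By Lemma \ref{restr}(2), the kernel of $\alpha\mapsto\alpha_2$ is then $(1+\sigma)H$. Writing $b_i$ for the mod $2$ Betti numbers of $X(\R)$, we get $t\le b_2$. On the other hand, the spectral sequence of equivariant cohomology in high degree gives Borel's inequality
$$\sum_i b_i\le\sum_q\dim H^1(G,H^q(X(\C),\Z/2))=4+t+s=27-2u .$$
Adding $\chi(X(\R))=t-s$, we find $2(2+b_2)\le4+2t$. So both inequalities are equalities.

(2) Take the lift with $\alpha_0=0$ on $\R\P^4$. On $S^4$ one has $\alpha_2=0$, so \eqref{KK} holds on $S^4$ exactly when $\varphi(\alpha)=0$. It then holds on $\R\P^4$ as well, by Lemma \ref{restr}(1). Thus $\ker\varphi=H_0$.

Let $\delta\in H^G$ be Poincar\'e dual to $S^4$. As $\sigma$ preserves the orientation of the normal bundle of $S^4$, the equivariant Thom class provides a lift of $\delta$. Modulo $2$, it restricts to $0$ on $\R\P^4$ and to $\omega^4$ on $S^4$. Hence $\varphi(\delta)=(1,0)$. By Lemma \ref{restr}(2), there is $\beta\in H^G$ with $\beta\cdot\delta$ odd, and so $\varphi$ is onto. Finally $t-s=3$ gives $t+u=13$.
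\end{proof}

\subsection{Quaternionic bundles}
A complex vector bundle on a $G$-space is \emph{Real} (resp.\ \emph{quaternionic}) if it is equipped with an antilinear lift of $\sigma$ whose square is $1$ (resp.\ $-1$). Real bundles have Chern classes $c_i^G\in H^{2i}_G(-,\Z(i))$, which are functorial, satisfy the Whitney formula and lift the usual Chern classes \cite{Ka}.

\begin{lemma}\label{quat}
Let $E,E'$ be quaternionic bundles on $X(\C)$ with the same rank and the same first Chern class, and let $\alpha=c_2(E-E')\in H^G$. Then $\alpha_2=0$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be $\P^1(\C)$ with the free involution $[z_0:z_1]\mapsto[-\bar z_1:\bar z_0]$. Its tautological line bundle $J$ is quaternionic, so $E\boxtimes J$ and $E'\boxtimes J$ are Real bundles on $Y=X(\C)\times\Sigma$. Put
$$\xi=c_2^G(E\boxtimes J-E'\boxtimes J)\in H^4_G(Y,\Z(2)).$$
Since $E-E'$ has rank $0$ and $c_1=0$, the image of $\xi$ in $H^4(Y,\Z)$ is the pull-back of $\alpha$.

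The space $Y$ has no odd cohomology and $H^2(Y,\Z)=\Z(1)^2$. As in Lemma \ref{lift}, the kernel of $H^4_G(Y,\Z(2))\to H^4(Y,\Z)$ is generated by $\omega^4$, which vanishes already on $\Sigma$. Hence $\xi$ is the pull-back of any lift $\hat\alpha$ of $\alpha$.

Let $K$ be the $2$-skeleton of a triangulation of $X(\R)$. Modulo $2$, the restriction of $\xi$ to $K\times\Sigma$ is therefore
$$\alpha_2|_K\,\omega^2\in H^4(K\times\R\P^2,\Z/2)=H^2(K,\Z/2)\,\omega^2 .$$
Now $E|_K$ and $E'|_K$ are bundles of vector spaces over the quaternions $\HH$, of the same rank. They are trivial, since the compact symplectic groups are connected and simply connected. So $\xi$ vanishes on $K\times\Sigma$. Thus $\alpha_2|_K=0$, and therefore $\alpha_2=0$.
\end{proof}

\section{Real points of hyperk\"ahler manifolds.}

In this section, $M$ is a hyperk\"ahler manifold of $K3^{[n]}$-type. We denote by $q$ the Beauville--Bogomolov form on $H^2(M,\Z)$, which is even. The Riemann--Roch formula of Ellingsrud, G\"ottsche and Lehn (\cite{EGL}, see \cite[\S23.4]{H}) states that
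\begin{equation}\label{RR}
\int_M e^x\,\td(M)=\binom{\frac12q(x,x)+n+1}{n}\qquad\text{for all }x\in H^2(M,\Z).
\end{equation}

\subsection{A numerical criterion}

\begin{prop}\label{points}
An antiholomorphic involution $\iota$ of $M$ has a fixed point in each of the following cases:
\begin{enumerate}
\item $n$ is even;
\item $n\equiv1\pmod{16}$, and $q(y,\iota^*y)$ is odd for some $y\in H^2(M,\Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $k$ is a K\"ahler class, so is $k-\iota^*k$. The Ricci-flat metric in the latter class is $\iota$-invariant, by uniqueness. The holomorphic symplectic form $\eta$ can be scaled so that $\iota^*\eta=\bar\eta$ and so that $\mathrm{Re}\,\eta$ is the K\"ahler form of another complex structure in the hyperk\"ahler sphere. Call the resulting complex manifold $M'$. As $\iota$ preserves both the metric and $\mathrm{Re}\,\eta$, it is holomorphic on $M'$. The manifolds $M$ and $M'$ have the same Todd class and the same form $q$; in particular $\iota^*$ preserves $q$.

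Suppose that $\iota$ has no fixed point, so that $M'/\iota$ is a compact complex manifold. Let $y\in H^2(M,\Z)$ be the Chern class of a topological line bundle $L$. Then $L\otimes\iota^*L$ descends to a line bundle $W$ on $M'/\iota$, and $\int\ch(W)\td(M'/\iota)$ is an integer by the Atiyah--Singer index theorem. The corresponding integral on $M'$ is twice this integer. By \eqref{RR},
\begin{equation}\label{even}
F(m):=\binom{m+n+1}{n}\ \text{ is even for }\ m=q(y,y)+q(y,\iota^*y).
\end{equation}
For $y=0$ this says that $n$ is odd, which proves (1).

In case (2), choose $y$ for which $m$ is odd. Applying \eqref{even} to odd multiples of $y$, we see that $F(d^2m)$ is even for every odd $d$. The polynomial $F$ is $2$-adically continuous, and odd squares are dense in $1+8\Z_2$. Hence $F(m_0)$ is even, where $m_0\in\{1,3,5,7\}$ is congruent to $m$ modulo $8$. But $m_0+1\in\{2,4,6,8\}$ and $n\equiv1\pmod{16}$, so there is no carry when these two numbers are added in base $2$. By Kummer's theorem $F(m_0)$ is odd, a contradiction.
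\end{proof}

\begin{rem}
The change of complex structure is known for K3 surfaces as Donaldson's trick (see \cite{DIK}), and is applied to real structures in higher dimension in \cite{BFGK}. Once it is made, (1) is the familiar fact that the index of an Enriques manifold divides $n+1$ \cite{BNS,OS}. The recent preprint \cite{Enr} classifies Enriques manifolds of $K3^{[n]}$-type; the argument above does not depend on that classification.
\end{rem}

\section{From Hodge classes to real moduli spaces.}

\subsection{Setting and notation}\label{setting}
Let $\Ku=\langle\sO,\sO(1),\sO(2)\rangle^\perp\subset D^b(X_\C)$ be the Kuznetsov component. Its Mukai lattice is
$$\Lambda=\{\kappa\in K_{\mathrm{top}}(X(\C)):\ \chi(\sO(i),\kappa)=0\text{ for }i=0,1,2\},$$
with the pairing $(\kappa,\kappa')=-\chi(\kappa,\kappa')$. Let $N\subset\Lambda$ be the primitive sublattice of elements whose Chern character is a Hodge class, and let $H_\prim\subset H$ be the orthogonal complement of $h^2$. We need three known results.
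\smallskip

(K1) (Addington--Thomas \cite[\S2, Prop.~2.3]{AT}.) The pairing on $\Lambda$ is symmetric and even. We put $Q(\kappa)=\frac12(\kappa,\kappa)$. For a line $\ell\subset X_\C$, the classes $\lambda_1,\lambda_2\in N$ of the projections of $\sO_\ell(1),\sO_\ell(2)$ to $\Ku$ span a lattice $A_2$, with
$$Q(x\lambda_1+y\lambda_2)=x^2-xy+y^2 .$$
The Chern character is an isomorphism from $A_2^\perp\subset\Lambda$ onto $H_\prim$, which changes the sign of the pairing.
\smallskip

(K2) (Bayer--Lahoz--Macr\`i--Stellari \cite[Th.~1.2 and \S\S7--9]{BLMS}.) A line $\ell$ which lies in no plane of $X_\C$ gives rise to a Bridgeland stability condition $\varsigma_0$ on $\Ku$, having the support property with respect to $N$. Let $\Stab$ be the component of the space of such stability conditions which contains it. The central charge defines a local homeomorphism $\Stab\to\mathrm{Hom}(N,\C)$ \cite{Br}. The support property says that $\|w\|\le C|Z(w)|$ for the classes $w$ of semistable objects, where $Z$ is the central charge, $\|\cdot\|$ is a fixed norm on $N\otimes\R$, and the constant $C$ can be chosen locally uniformly on $\Stab$.
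\smallskip

(K3) (Bayer--Lahoz--Macr\`i--Nuer--Perry--Stellari \cite[Th.~29.2]{BLMNPS}.) Every element of $N$ is the class of an object of $\Ku$. Let $v\in N$ be primitive with $Q(v)>0$, and let $\varsigma\in\Stab$ lie on no wall for $v$. Then the moduli space $M=M_\varsigma(v)$ of stable objects of class $v$ (and fixed phase) is a non-empty projective hyperk\"ahler manifold of $K3^{[n]}$-type, with
$$n=Q(v)+1,$$
and the Mukai homomorphism $\theta:v^\perp\to H^2(M,\Z)$ is an isometry. Here $v^\perp$ is taken in $\Lambda$. Up to a conventional sign,
\begin{equation}\label{theta}
\theta(x)=\tfrac1\rho\,c_1\big(\mathrm{pr}_{M!}(\mathcal U\otimes\mathrm{pr}_X^*x^\vee)\big)
\end{equation}
for any quasi-universal family $\mathcal U$, of similitude $\rho$.

\subsection{Complex conjugation on the moduli spaces}
Galois conjugation $E\mapsto\bar E$ is an antilinear autoequivalence of $D^b(X_\C)$ preserving $\Ku$. On topological $K$-theory it corresponds to the involution $\tau(\kappa)=\sigma^*\bar\kappa$, which satisfies $\ch_k(\tau\kappa)=(-1)^k\sigma^*\ch_k(\kappa)$. Hence $\tau$ is an isometry of $\Lambda$ preserving $N$. It is the identity on $A_2$, and on $A_2^\perp\cong H_\prim$ it is the action of $\sigma$.

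Let $R\subset N^\tau$ be the subgroup of elements of $\Lambda$ which come from the Grothendieck group $K_0(X)$ of the real variety. Then
\begin{equation}\label{R}
A_2\subset R\qquad\text{and}\qquad(1+\tau)N\subset R .
\end{equation}
Indeed, taking $\ell$ real, $\lambda_i$ is an integral combination of the classes of $\sO_\ell(i)$ and of the sheaves $\sO(j)$. The second inclusion follows from (K3) and from $p^*p_*E=E\oplus\bar E$, where $p:X_\C\to X$ is the projection.

\begin{lemma}\label{inv}
Some $\varsigma_0\in\Stab$ is invariant under conjugation.
\end{lemma}

\begin{proof}
The variety of lines of $X$ is a smooth, geometrically irreducible fourfold with a real point, so its real points are Zariski-dense. As $X_\C$ contains only finitely many planes, we may take the line $\ell$ in (K2) to be real.

The construction of \cite{BLMS} runs as follows. Projection from $\ell$ gives a conic bundle over $\P^3$, with a sheaf $\mathcal B_0$ of even Clifford algebras, and an embedding of $\Ku$ into $D^b(\P^3,\mathcal B_0)$. One tilts $\mathrm{Coh}(\P^3,\mathcal B_0)$ twice, with respect to two slope functions, and intersects the resulting heart with $\Ku$. Since $\ell$ is real, the conic bundle, $\mathcal B_0$ and the embedding are defined over $\R$. The slope functions and the central charge depend only on the numerical Chern character of the underlying complex on $\P^3$, which conjugation does not change. So conjugation preserves the heart and the central charge.
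\end{proof}

An invariant stability condition might be forced to lie on a wall. The next result shows that this only happens for vectors which are known to be real by \eqref{R}.

\begin{prop}\label{moduli}
Let $v\in N^\tau$ be primitive, with $Q(v)>0$ and $v\notin(1+\tau)N$. Then there is an invariant $\varsigma\in\Stab$ lying on no wall for $v$. The map $\iota:[E]\mapsto[\bar E]$ is an antiholomorphic involution of $M_\varsigma(v)$, and
\begin{equation}\label{equiv}
\iota^*\theta(x)=-\theta(\tau x)\qquad\text{for }x\in v^\perp .
\end{equation}
\end{prop}

\begin{proof}
Let $U$ be a conjugation-invariant open neighbourhood of $\varsigma_0$ on which the central charge map is injective. An element of $U$ whose central charge is $\tau$-invariant is itself invariant. Restriction identifies the space of $\tau$-invariant central charges with $\mathrm{Hom}(N^\tau,\C)$. By Baire's theorem, we can therefore find an invariant $\varsigma\in U$ whose central charge $Z$ satisfies $Z(v)\ne0$ and
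\begin{equation}\label{generic}
Z(x)\notin\R\,Z(v)\qquad\text{for all }x\in N^\tau\setminus\Z v .
\end{equation}

We claim that no stability condition close to $\varsigma$ admits a strictly semistable object of class $v$. Otherwise, there are $\varsigma_k\to\varsigma$, with central charges $Z_k$, and decompositions $v=w_k+w'_k$ into classes of non-zero $\varsigma_k$-semistable objects of the same phase. By the support property,
$$\|w_k\|\le C|Z_k(w_k)|\le C|Z_k(v)|,$$
and similarly for $w'_k$. Passing to a subsequence, we may assume that $w_k=w$ is constant. The same inequalities show that $Z(w)$ and $Z(v-w)$ are non-zero. So $Z(w)=cZ(v)$ with $0<c<1$, and $Z(w+\tau w)=2cZ(v)$. By \eqref{generic}, $w+\tau w$ is an integral multiple of $v$, necessarily $v$ itself. This contradicts the hypothesis, and the claim follows. Thus $\varsigma$ lies on no wall.

As $\varsigma$ and $v$ are invariant, conjugation takes a family of stable objects of class $v$ over a complex scheme to such a family, with the same phase, over the conjugate scheme. It therefore induces an antiholomorphic involution $\iota$ of $M$. The conjugate of a quasi-universal family is again quasi-universal, and conjugation acts on first Chern classes by $-\iota^*$. So \eqref{equiv} follows from \eqref{theta}.
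\end{proof}

\subsection{Real and quaternionic objects}

\begin{lemma}\label{alt}
Let $E\in\Ku$ be an object of class $v$ with $\mathrm{End}(E)=\C$ and $\bar E\cong E$. If $v\notin R$, then
\begin{enumerate}
\item $(v,\lambda_1)$ is even;
\item $v$ is an integral combination of classes of quaternionic bundles on $X(\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The real algebra $B=\mathrm{End}(p_*E)$ satisfies $B\otimes\C=\mathrm{End}(E\oplus\bar E)\cong M_2(\C)$. Hence it is $M_2(\R)$ or $\HH$. It acts on the cohomology sheaves $\mathcal P^i$ of $p_*E$, and $e\,\mathcal P^i_\C\cong\mathcal H^i(E)$ for every idempotent $e\in B\otimes\C$ of rank one. If $B=M_2(\R)$, we can take $e\in B$. Then all the $\mathcal H^i(E)$ are defined over $\R$, and $v\in R$. So $B=\HH$.

For $F\in D^b(X)$, the group $\mathrm{Ext}^i(p^*F,E)=\mathrm{Ext}^i(F,p_*E)$ is a vector space over $\HH$, and so has even complex dimension. Since $\lambda_1\in R$, this proves (1).

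Every coherent $\HH\otimes\sO_X$-module is a quotient of a sum of modules $\HH\otimes\sO_X(-m)$. As $X$ is smooth, each $\mathcal P^i$ thus has a finite resolution by $\HH\otimes\sO_X$-modules $\mathcal V$ which are locally free over $\sO_X$. Let $\mathbf i,\mathbf j$ be the standard generators of $\HH$, and take for $e$ the projector onto the $\sqrt{-1}$-eigenspace of $\mathbf i$. Both $\sigma$ and $\mathbf j$ exchange the two eigenbundles of $\mathbf i$ in $\mathcal V_\C$. Hence $\mathbf j\sigma$ is an antilinear lift of $\sigma$ to $e\mathcal V_\C$, with square $-1$. The class $v$ is an alternating sum of the classes of these bundles, which proves (2).
\end{proof}

\section{Construction of real cycles.}

\subsection{A $K$-theoretic form of Theorem \ref{main}}

\begin{thm}\label{Kform}
Let $\pi\in H_\prim\cap\Hdg\cap H_0$, and let $\kappa\in A_2^\perp$ be the element with $\ch(\kappa)=\pi$. Then $\kappa\in R$.
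\end{thm}

\begin{proof}
We have $\kappa\in N^\tau$. Suppose that $\kappa\notin R$.

We shall choose $a\in A_2$ such that $Q(\kappa+a)=Q(\kappa)+Q(a)$ is positive, and such that $(\kappa+a,\lambda_1)$ or $Q(\kappa+a)$ is odd. For such a choice,
$$\kappa+a=dv,\qquad\text{with }d\text{ odd and }v\in N^\tau\text{ primitive}.$$
The integers $Q(v)$ and $Q(\kappa+a)$ have the same $2$-adic valuation, and $(v,\lambda_1)\equiv(a,\lambda_1)\pmod2$. By \eqref{R} we have $v\notin R$, and in particular $v\notin(1+\tau)N$. So Proposition \ref{moduli} provides a moduli space $M$ of $K3^{[n]}$-type, with $n=Q(v)+1$, and an involution $\iota$. A fixed point of $\iota$ is a stable object to which Lemma \ref{alt} applies. There are three cases.
\smallskip

\emph{Case 1: $Q(\kappa)$ is even.} Take $a=x\lambda_1+\lambda_2$ with $x$ large. Both $Q(a)=x^2-x+1$ and $(a,\lambda_1)=2x-1$ are odd. Thus $n$ is even, and $\iota$ has a fixed point by Proposition \ref{points}(1). As $(v,\lambda_1)$ is odd, this contradicts Lemma \ref{alt}(1).
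\smallskip

\emph{Case 2: $Q(\kappa)$ is odd, and $(\gamma,\tau\gamma)$ is odd for some $\gamma\in\Lambda$.} By Hensel's lemma, $x^2-x+1$ takes every odd value modulo $16$. Take $a=x\lambda_1+\lambda_2$ with $x$ large and $Q(a)\equiv-Q(\kappa)\pmod{16}$. Then $n\equiv1\pmod{16}$, and $(v,\lambda_1)$ is odd. Put
$$\gamma'=(v,\lambda_1)\,\gamma-(v,\gamma)\,\lambda_1\in v^\perp .$$
The function $z\mapsto(z,\tau z)\bmod2$ is additive on $\Lambda$ and vanishes at $\lambda_1$, so $(\gamma',\tau\gamma')$ is odd. For $y=\theta(\gamma')$, formula \eqref{equiv} shows that $q(y,\iota^*y)=-(\gamma',\tau\gamma')$ is odd. By Proposition \ref{points}(2), $\iota$ has a fixed point. This again contradicts Lemma \ref{alt}(1).
\smallskip

\emph{Case 3: $Q(\kappa)$ is odd, and $(\gamma,\tau\gamma)$ is even for all $\gamma\in\Lambda$.} Take $a=2x\lambda_1$ with $x$ large. Then $Q(\kappa+a)$ is odd, so $n$ is even and $\iota$ has a fixed point. By Lemma \ref{alt}(2), $v$ is a combination of classes of quaternionic bundles. So is $2\lambda_1$, because $\lambda_1\in R$ and the sum of two copies of a Real bundle carries a quaternionic structure. Hence $\kappa=dv-a=[E]-[E']$ with $E,E'$ quaternionic.

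The class $\kappa$ has rank $0$, $c_1(\kappa)=0$ and $c_2(\kappa)=-\pi$. So $\pi_2=0$ by Lemma \ref{quat}. We now use the hypothesis $\pi\in H_0$: by \eqref{KK}, all the components $\pi_i$ of the lift of $\pi$ to $\hat H_0$ vanish. By Lemma \ref{restr}(2), $\pi=\beta+\sigma\beta$ with $\beta\in H$. Since $2\beta\cdot h^2=\pi\cdot h^2=0$, the class $\beta$ lies in $H_\prim$. Therefore $\kappa=\gamma+\tau\gamma$ for some $\gamma\in A_2^\perp$, and
$$Q(\kappa)=2Q(\gamma)+(\gamma,\tau\gamma)$$
is even. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
\emph{Surjectivity.} Since $\hat H_0\to H_0$ is bijective and cycle classes lie in $\hat H_0$, it suffices to show that each $\alpha\in\Hdg\cap H_0$ is the class in $H$ of a real cycle. As $h^2\cdot h^2=3$ and $h^2\in H_0$, the class
$$\pi=3\alpha-(\alpha\cdot h^2)h^2$$
satisfies the hypotheses of Theorem \ref{Kform}. So $\pi=\ch(\xi_\C)$ for some $\xi\in K_0(X)$, and $\pi$ is the class of $-c_2(\xi)\in\CH^2(X)$. The classes $h^2$ and $2\alpha$ also come from real cycles, the latter by \eqref{complex}. Hence so does $\alpha=\pi-2\alpha+(\alpha\cdot h^2)h^2$.
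\smallskip

\emph{Injectivity.} By \eqref{complex}, the kernel of $\cl$ is contained in that of $\CH^2(X)\to\CH^2(X_\C)$, which is killed by $2$. It remains to see that $\CH^2(X)$ has no $2$-torsion. By a theorem of Bloch and Merkurjev--Suslin (see \cite[\S1]{CTSS}), the $2$-primary torsion of $\CH^2(X)$ is a quotient of the kernel of
\begin{equation}\label{coniveau}
H^3_{\text{\'et}}(X,\Q_2/\Z_2(2))\to H^3(\R(X),\Q_2/\Z_2(2)).
\end{equation}
With torsion coefficients, the \'etale cohomology of $X$ is the equivariant cohomology of $X(\C)$. Since $H^3_G(X(\C),\Z(2))$ is finite, the source of \eqref{coniveau} is isomorphic to the torsion subgroup $(\Z/2)\,\omega^4$ of $\hat H$. Its generator comes from the field $\R$ and is non-zero at every real point. Real points being Zariski-dense, \eqref{coniveau} is injective. \qed

\section{Applications.}

\subsection{Varying the cubic}
We identify the lattices $H$ of nearby real cubics, together with the action of $G$ and the restriction to the real locus, by the equivariant form of Ehresmann's theorem. Let $\Gamma(X)$ be the image of $\Hdg^G$ in $H^G/2H^G$. The following period argument is the analogue of the one used for K3 surfaces in \cite{Ma}.

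\begin{prop}\label{dense}
The group $\Gamma(X)$ is a proper subgroup of $H^G/2H^G$ containing $h^2$. Every such subgroup equals $\Gamma(X')$ for real cubics $X'$ arbitrarily close to $X$.
\end{prop}

\begin{proof}
Put $P=H_\prim^G$. The index of $\Z h^2\oplus P$ in $H^G$ divides $3$. Hence $H^G/2H^G=\langle h^2\rangle\oplus P/2P$, and $\Gamma(X)$ is the sum of $\langle h^2\rangle$ and of the image of $P\cap\Hdg$. Write $H_\prim\otimes\R=V^+\oplus V^-$ for the decomposition under $\sigma$, so that $V^+=P\otimes\R$.

Let $f_0$ be an equation of $X$. For a complex cubic form $f$ near $f_0$, the line $H^{3,1}$ is generated by $\eta_f=\mathrm{Res}(\Omega/f^2)$, where $\Omega$ is the standard twisted volume form on $\P^5$. By Griffiths' description of the primitive cohomology through the jacobian ring \cite[Ch.~6]{V2}, the map $f\mapsto\eta_f$ is a holomorphic submersion to the cone $\{\eta\cdot\eta=0\}$ in $H_\prim\otimes\C$. After multiplying $\Omega$ by a constant, we have $\sigma^*\eta_f=\bar\eta_f$ for real $f$, that is,
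$$\eta_f=x_f+\sqrt{-1}\,y_f,\qquad x_f\in V^+,\quad y_f\in V^-,\quad x_f\cdot x_f=y_f\cdot y_f<0 .$$
On real forms we thus get a submersion to the real cone $\{x\cdot x=y\cdot y\}$. Since $y_f\neq0$, the map $f\mapsto x_f\in V^+$ is a submersion too. A class in $P$ is orthogonal to $y_f$, so it is a Hodge class for $f$ if and only if it is orthogonal to $x_f$.

The lattice $P\cap x_f^\perp$ is primitive in $P$ and of smaller rank, which proves the first assertion.

Conversely, let $g_1,\dots,g_r$ be a basis of a proper subgroup of $P/2P$. Choose linearly independent vectors $e_1,\dots,e_r\in V^+$ orthogonal to $x_{f_0}$. For $T$ large, choose $\pi^{(i)}\in P$ of class $g_i$ at bounded distance from $Te_i$. As $T\to\infty$, the orthogonal complement $W\subset V^+$ of the $\pi^{(i)}$ tends to that of the $e_i$, which contains $x_{f_0}$. So for $T$ large, $W$ meets the open set of values taken by $x_f$ on a prescribed neighbourhood of $f_0$. Choose $f$ in this neighbourhood such that $x_f\in W$ avoids the countably many hyperplanes $\pi^\perp$ with $\pi\in P\setminus\sum\Q\pi^{(i)}$. Then $P\cap x_f^\perp$ has rank $r$ and contains the $\pi^{(i)}$. Its image in $P/2P$ is therefore spanned by the $g_i$.
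\end{proof}

\subsection{Proof of Theorem \ref{descent}}
Injectivity was shown in \ref{proofmain}. By \eqref{complex} and Theorem \ref{main},
$$D(X)=\Hdg^G/(\Hdg\cap H_0).$$
By Proposition \ref{H0}, this group is zero if $X(\R)$ is connected, and is $\varphi(\Hdg^G)=\varphi(\Gamma(X))$ otherwise. In the second case $\varphi$ is onto and $\varphi(h^2)=0$. So every subgroup of $(\Z/2)^2$ is the image of a subgroup of $H^G/2H^G$ which contains $h^2$ and has dimension at most $3$. Since $H^G$ has rank $13$, Proposition \ref{dense} applies to it. \qed

\subsection{Proof of Theorem \ref{unram}}
By \eqref{complex} and the theorem of Colliot-Th\'el\`ene and Voisin \cite[Th.~1.1]{CTV}, which identifies $H^3_\nr(-,\Q/\Z(2))$ of a rationally connected complex variety with the defect of the integral Hodge conjecture in degree $4$, one has $H^3_\nr(X_\C,\Q/\Z(2))=0$. So $H^3_\nr(X,\Q/\Z(2))$ is killed by $2$. By the Merkurjev--Suslin theorem, its $2$-torsion subgroup is $H^3_\nr(X,\Z/2)$.

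Bloch--Ogus theory \cite{BO} provides an exact sequence
$$H^3_G(X(\C),\Z/2)\to H^3_\nr(X,\Z/2)\to\CH^2(X)/2\to H^4_G(X(\C),\Z/2).$$
The first group is spanned by $\omega^3$ and $\omega h$. The class $\omega h$ vanishes at the generic point, and $\omega^3$ does not. So the image of the first map is $H^3(\R,\Z/2)$.

Let $L=\Hdg^4_G(X(\C),\Z(2))_0$. Since $\hat H/2\hat H$ injects into $H^4_G(X(\C),\Z/2)$, Theorem \ref{main} identifies the kernel of the last map with $(L\cap2\hat H)/2L$. For $\alpha\in\Hdg^G$, the element $2\hat\alpha$ does not depend on the lift $\hat\alpha$, and it trivially satisfies \eqref{KK}. As $H$ is torsion-free, $\alpha\mapsto2\hat\alpha$ is an isomorphism from $\Hdg^G$ onto $L\cap2\hat H$. It carries $\Hdg\cap H_0$ onto $2L$. Hence the kernel in question is $D(X)$. \qed

\subsection{Proof of Theorem \ref{BH}}
By Theorem \ref{descent}(1), $H^2_\alg$ is the image of $\Hdg^G$ under $\alpha\mapsto\alpha_2$. The first assertion then follows from Proposition \ref{H0}(1).

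By the same proposition, the induced map $\psi:H^G/2H^G\to H^2(X(\R),\Z/2)$ is onto, with a kernel of dimension $u$. This kernel does not contain $h^2$, by Lemma \ref{restr}(2), because $h^2\cdot h^2$ is odd. We have $H^2_\alg=\psi(\Gamma(X))$. If $X$ is maximal, then $\psi$ is bijective, and $H^2_\alg$ is a proper subgroup by Proposition \ref{dense}.

If $A$ is a proper subgroup, apply Proposition \ref{dense} to $\psi^{-1}(A)$. If $A$ is the whole group and $u>0$, apply it to a complement of $\ker\psi$ containing $h^2$. \qed

\end{document}
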